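\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[letterpaper,total={6in,8.5in},top=1.3in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Main}{Corollary~\ref{cor:main}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\wc}{\mathsf{c}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

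\begin{document}
\title[Flat Projective Surfaces with Compatible Weyl Connection]{Flat Projective Surfaces with Compatible Weyl Connection Need Not Be Hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mettler and Paternain proved that a properly convex projective structure on a closed oriented surface of negative Euler characteristic contains a Weyl connection only if it is hyperbolic. We show that convexity cannot be weakened to flatness: there are counterexamples in every genus. A non-convex flat projective surface contains annuli whose types are words in two letters, and we prove that a word occurs in the presence of a Weyl connection if and only if it is balanced. The examples are obtained by gluing explicit solutions of a Toda equation into hyperbolic surfaces, and the obstruction comes from Green's formula. We also weaken the curvature hypothesis in the vanishing theorem of Mettler and Paternain.
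\end{abstract}

\maketitle

\section{Introduction}

A \emph{projective structure} $\p$ on a surface $M$ consists of all torsion-free connections on $TM$ with a given family of unparametrised geodesics. It is \emph{flat} if the geodesics are straight lines in suitable charts. A \emph{Weyl connection} is a torsion-free connection that preserves a conformal structure. Locally, every projective structure on a surface contains a Weyl connection~\cite{M14}. If $M$ is closed and oriented with $\chi(M)<0$, as we assume in this introduction, then it contains at most one~\cite{M15}, and the question is when it contains any.

The best understood flat structures are the \emph{properly convex} ones, that is, the quotients of bounded convex domains in an affine chart of $\mathbb{RP}^2$. For these the question was answered by Mettler and Paternain~\cite[Corollary 6.2]{MP}: a properly convex structure contains a Weyl connection only if it is hyperbolic. However, the convex structures fill just one of infinitely many components of the deformation space of flat structures. By work of Goldman~\cite{G87} and Choi~\cite{C1,C2}, see also~\cite{CG}, a flat projective surface is assembled from convex pieces and annuli. Each annulus has a \emph{type}, which is a word in two letters $\wa,\wb$. The isotopy classes of the annuli together with their types form the \emph{grafting data} of $\p$.

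One would like to know whether the theorem of Mettler and Paternain holds for all flat structures. We show that it does not, and we determine exactly which annuli are compatible with a Weyl connection. A word is \emph{balanced} if the numbers of $\wa$'s in any two of its factors of equal length differ by at most one. For coprime positive integers $p,q$, the \emph{central word} $\wc(p,q)$ records the order in which the open segment from $(0,0)$ to $(p,q)$ crosses the vertical ($\wa$) and horizontal ($\wb$) lines of the integer grid.

\begin{Main}
Let $M$ be a closed oriented surface with $\chi(M)<0$.
\begin{itemize}
\item[(i)] Every multicurve on $M$ labelled by non-empty central words is the grafting data of a flat projective structure containing a Weyl connection. In particular, there are such structures which are not hyperbolic.
\item[(ii)] A non-empty word is the type of an annulus in some flat projective structure on $M$ containing a Weyl connection if and only if it is balanced.
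\item[(iii)] For every conformal structure on $M$, some finite cover carries a Weyl connection for the lifted conformal structure whose projective structure is flat and not hyperbolic.
\end{itemize}
\end{Main}

Thus infinitely many components of the deformation space contain structures with a Weyl connection, and infinitely many contain none. The examples come in families of dimension $-3\chi(M)$, see Corollary~\ref{cor:moduli}. We are not aware of earlier examples or obstructions in the non-convex case with $\chi(M)<0$.

Our starting point is Mettler's description~\cite{M14} of Weyl connections as holomorphic curves. For a hyperbolic metric $g$, it identifies the projectively flat Weyl connections preserving $[g]$ with the solutions $\kappa:M\to\C\setminus\{0\}$ of the Toda equation
\begin{equation}\label{eq:toda}
\Delta\log\kappa=4\kappa-2\bar\kappa-2.
\end{equation}
The hyperbolic structure is the solution $\kappa\equiv1$. On the hyperbolic plane, the curve $(e^{pz},1,e^{-qz})$ gives a solution which tends to $1$ away from a geodesic and winds $p-q$ times around the origin across it. We prove that this solution is non-degenerate, and can therefore be inserted along any closed geodesic with a wide enough collar (Theorem~\ref{thm:glue}). In the other direction, a Weyl connection equips each annulus with a harmonic map to the plane. Green's formula shows that this map crosses the integer grid in the same order as a straight line does (Theorem~\ref{thm:obstruction}).

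In the last section we return to the vanishing theorem for thermostats~\cite[Theorem 6.1]{MP}, from which the convex case was deduced. We replace its hypothesis $K_g-\delta_g\theta+(2-m)|A|_g^2\leqslant0$ by the weaker condition $K_g-\delta_g\theta+(1-m)|A|_g^2\leqslant0$. This removes the assumption $|A|_g^2\leqslant 1$ from the result on minimal Lagrangian connections in~\cite{MP}.

The holomorphic curves in this article are $\mathrm{SL}_3$-opers with real monodromy. Real opers of rank two were studied by Faltings~\cite{F} and classified through grafting by Goldman~\cite{G87}; see~\cite{GT} for a discussion of gluing in that case. In higher rank they appear in the analytic Langlands correspondence~\cite{EFK}, and their infinitesimal rigidity on closed surfaces was recently proved by Dimakis and Wentworth~\cite{DW}. Our results stop short of a full classification. We do not know which labellings by balanced, non-central words occur as the complete grafting data, nor whether the finite cover in (iii) is needed.

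\section{Preliminaries}

This section fixes notation and states the results on flat projective surfaces that we use. Surfaces are connected and oriented, and all objects are smooth unless we say otherwise. In a holomorphic coordinate $z$ we write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$ and $\bar h_z=\partial\bar h$. The canonical bundle is $K$, and $\Delta$ is the non-positive Laplacian.

\subsection{Weyl connections}

The Weyl connections of a Riemann surface are the connections of the local form
\[
\D\partial_z=\Gamma\,dz\otimes\partial_z
\]
for a complex-valued function $\Gamma$, see~\cite[Proposition 2.1]{MP}. The connections projectively equivalent to $\D$ are $\D+\Upsilon\otimes\mathrm{Id}+\mathrm{Id}\otimes\Upsilon$, where $\Upsilon=\upsilon\,dz+\bar\upsilon\,d\bar z$ is a $1$-form. Since $\D_{\partial_{\bar z}}\partial_z=0$, such a connection preserves the same conformal structure only if $\Upsilon=0$. On a closed surface with $\chi(M)<0$ more is true: projectively equivalent Weyl connections are equal and preserve the same conformal structure~\cite{M15},~\cite[Corollary 4.6]{MP}.

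On the circle bundle of tangent directions, $\D$ induces the connection form $d\arg\dot z+\Im(\Gamma dz)$, and the geodesics of $\D$ lift to horizontal curves. The Gauss--Bonnet formula therefore gives
\begin{equation}\label{eq:gb}
\int_N\Re(\Gamma_{\bar z})\,i\,dz\wedge d\bar z=0
\end{equation}
for every immersed compact annulus $N$ with geodesic boundary.

\subsection{Flat projective structures}

A flat structure $\p$ has a developing map from the universal cover $\tilde M$ to the sphere of rays in $\R^3$. We represent it by a map $x=(x_1,x_2,x_3):\tilde M\to\R^3$ for which $x,x_z,x_{\bar z}$ are pointwise independent. It is unique up to $\mathrm{GL}(3,\R)$ and multiplication by a non-vanishing real function. The connection obtained by differentiating modulo $x$ lies in $\p$. Hence $\p$ contains $\D$ if and only if, for some function $\upsilon$,
\begin{equation}\label{eq:criterion}
x_{zz}\equiv(\Gamma+2\upsilon)x_z,\qquad x_{z\bar z}\equiv\bar\upsilon x_z+\upsilon x_{\bar z}\pmod x.
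\end{equation}

Let $N\subset M$ be a compact annulus with a chosen generator of $\pi_1(N)$, and let $\ww=\ww_1\cdots\ww_k$ be a word in $\wa,\wb$ with $k\geqslant1$. We say that $N$ has \emph{type} $\ww$ if the following holds in suitable linear coordinates on $\R^3$.
\begin{itemize}
\item The holonomy of the generator is $\diag(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_1>\lambda_2>\lambda_3>0$, and no two of the $x_j$ have a common zero on $\tilde N$.
\item The zero set of $x_1x_2x_3$ in $N$ consists of disjoint essential simple closed curves $C_0,\dots,C_{2k}$, in this order, with $\partial N=C_0\cup C_{2k}$.
\item We have $x_2=0$ on each $C_{2i}$. On $C_{2i-1}$ we have $x_3=0$ if $\ww_i=\wa$, and $x_1=0$ if $\ww_i=\wb$.
\end{itemize}
The $C_i$ are closed geodesics. This description is due to Goldman~\cite[\S3]{G87}; see also~\cite[\S2.1]{Fu}.

A closed flat projective surface with $\chi(M)<0$ decomposes canonically into maximal annuli of this kind and convex surfaces of negative Euler characteristic, which defines its grafting data. The deformation space is a countable disjoint union of cells of dimension $-8\chi(M)$, and the grafting data are constant on each cell~\cite{C2,CG}. A \emph{multicurve} is a non-empty finite set of disjoint, essential, pairwise non-isotopic simple closed curves, which we take to be oriented. We will use the following theorem of Choi~\cite{C1}.

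\begin{Theorem}\label{thm:choi}
A compact oriented flat projective surface with geodesic boundary and negative Euler characteristic is either convex, or receives a projective immersion from a compact annulus with geodesic boundary.
\end{Theorem}

\subsection{Cutting words}\label{sec:words}

Consider an oriented segment of positive slope in $\R^2\setminus\Z^2$ whose endpoints do not lie on the integer grid. Its \emph{cutting word} has an $\wa$ for each crossing of a vertical grid line and a $\wb$ for each crossing of a horizontal one. By a classical theorem of Morse and Hedlund, the cutting words are exactly the balanced words~\cite[Chapter 2]{L}.

Every cutting word is a factor of some $\wc(p,q)$ with $p\neq q$. Indeed, the word is unchanged by small perturbations of the segment, so we may assume that the slope is irrational. The ray of this slope from the origin is dense modulo $\Z^2$, hence it contains a segment with the same word. So does the segment from $(0,0)$ to $(p,q)$, once $q/p$ is close enough to the slope.

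\section{Holomorphic curves}

Here we derive~\eqref{eq:toda} and write down the solutions that will later be glued. For a holomorphic map $f$ with values in $\C^3$ we set
\[
h=\det(f,f',\bar f),\qquad W=\det(f,f',f'').
\]

\subsection{The dual curve}

The next lemma is the flat case of the correspondence in~\cite{M14}, in coordinates.

\begin{Lemma}\label{lem:curve}
If $h$ has no zeros, then $x=if\times\bar f$ is the developing map of a flat structure containing the Weyl connection with $\Gamma=\partial\log(h/\bar h^2)$. Conversely, suppose that a flat structure with developing map $x$ contains a Weyl connection. Then $[x\times x_{\bar z}]$ is a holomorphic map to $\mathbb{CP}^2$. Any local holomorphic lift $f$ of it has $h\neq0$, and $x$ is a non-vanishing real multiple of $if\times\bar f$.
\end{Lemma}

\begin{proof}
The vector $x=if\times\bar f$ is real. With respect to the bilinear dot product,
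\[
f\cdot x=f\cdot x_{\bar z}=\bar f\cdot x_{zz}=0,\qquad f\cdot x_z=ih,\qquad f\cdot x_{zz}=ih_z,\qquad f\cdot x_{z\bar z}=ih_{\bar z}.
\]
If $h\neq0$, these relations and their conjugates show that $x,x_z,x_{\bar z}$ are independent. They also give~\eqref{eq:criterion} with $\upsilon=\bar h_z/\bar h$ and $\Gamma+2\upsilon=h_z/h$.

Conversely,~\eqref{eq:criterion} implies that $\bar\partial(x\times x_{\bar z})=x\times x_{\bar z\bar z}$ is a multiple of $x\times x_{\bar z}$, so $[x\times x_{\bar z}]$ is holomorphic. The identity $(x\times x_{\bar z})\times(x\times x_z)=\det(x,x_{\bar z},x_z)\,x$ allows us to rescale so that $x=if\times\bar f$. As $f$ annihilates $x$ and $x_{\bar z}$, it cannot annihilate $x_z$. Hence $h\neq0$.
\end{proof}

\subsection{The Toda equation}

Let $g=e^{w_0}|dz|^2$ have curvature $-1$, so that $(w_0)_{z\bar z}=\frac12e^{w_0}$. In terms of $w=w_0+\log\kappa$, equation~\eqref{eq:toda} reads
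\begin{equation}\label{eq:todalocal}
w_{z\bar z}=e^w-\tfrac12e^{\bar w}.
\end{equation}
The Pl\"ucker relation in $\C^3/\C f$ gives $hh_{z\bar z}-h_zh_{\bar z}=W\bar h$, that is,
\begin{equation}\label{eq:plucker}
(\log h)_{z\bar z}=W\bar h/h^2.
\end{equation}
Consequently, wherever $hW\neq0$, we obtain a solution of~\eqref{eq:todalocal} with $w_z=\partial\log(h/\bar h^2)$ by setting
\begin{equation}\label{eq:wfromf}
e^w=-2\overline Wh/\bar h^2.
\end{equation}

\begin{Proposition}\label{ppn:toda}
Let $(M,g)$ be a closed hyperbolic surface. The rule $\Gamma=w_z$ defines a bijection from the solutions $\kappa:M\to\C\setminus\{0\}$ of~\eqref{eq:toda} to the projectively flat Weyl connections preserving $[g]$.
\end{Proposition}

\begin{proof}
Given such a connection, choose $f$ locally as in Lemma~\ref{lem:curve}. The right-hand side of~\eqref{eq:wfromf} does not change when $f$ is multiplied by a non-vanishing holomorphic function or by an invertible real matrix. Under a change of coordinate it transforms like $e^{w_0}$. It is therefore equal to $\kappa e^{w_0}$ for a function $\kappa:M\to\C$.

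The zeros of $\kappa$ are those of $\overline W$. If $W\equiv0$, then $\Gamma_{\bar z}=0$ by~\eqref{eq:plucker}. The complex line bundle $TM$ would then be flat, which contradicts $\chi(M)<0$. Thus the zeros are isolated and have negative index. The indices of the zeros of a function on $M$ add up to $0$, so there are none. Hence $\kappa$ solves~\eqref{eq:toda} and $\Gamma=w_z$.

Conversely, let $w$ solve~\eqref{eq:todalocal} and put $\upsilon=\frac16(\bar w-w)_z$. For a real unknown $x$ and a complex unknown $y$, consider the linear system
\begin{equation}\label{eq:system}
x_z=\upsilon x+y,\qquad y_z=(w_z+\upsilon)y,\qquad y_{\bar z}=\bar\upsilon y+\tfrac12e^wx.
\end{equation}
It is integrable if and only if $\upsilon_{\bar z}+\frac12e^w$ is real and $w_{z\bar z}+\upsilon_{\bar z}=\bar\upsilon_z+\frac12e^w$. Both conditions hold, because~\eqref{eq:todalocal} gives $\bar\upsilon_z=-\upsilon_{\bar z}=\frac14(e^w-e^{\bar w})$. Three independent solutions form a map $x$ to $\R^3$ for which $x,x_z,x_{\bar z}$ are independent and~\eqref{eq:criterion} holds with $\Gamma=w_z$. So the connection is projectively flat. Finally, $\Gamma_{\bar z}=e^w-\frac12e^{\bar w}$ determines $e^w$, which proves injectivity.
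\end{proof}

Since $\Re\Gamma_{\bar z}=\frac12e^{w_0}\Re\kappa$, formula~\eqref{eq:gb} has the following consequence.

\begin{Corollary}\label{cor:noannulus}
The region $\{\Re\kappa>0\}$ contains no immersed compact annulus with geodesic boundary.\qed
\end{Corollary}

\subsection{Solutions on the strip}

We realise the hyperbolic plane as
\[
S=\{z=s+it:0<t<\pi\},\qquad g=|dz|^2/\sin^2t.
\]
The signed distance $r$ from the geodesic $t=\pi/2$ satisfies $\cosh r=1/\sin t$. For $p,q>0$, the curve $f=(e^{pz},1,e^{-qz})$ has
\[
h=e^{(p-q)z}G(t),\qquad W=-pq(p+q)e^{(p-q)z},\qquad G=p(1-e^{2iqt})+q(1-e^{-2ipt}).
\]
Note that $\Re G=2p\sin^2qt+2q\sin^2pt$. From now on $p,q$ are coprime positive integers, so that $\Re G>0$ on $(0,\pi)$. By~\eqref{eq:wfromf}, the function
\[
\kappa_{p,q}(t)=2pq(p+q)\,e^{2i(p-q)t}\,\sin^2t\;G/\bar G^2
\]
solves~\eqref{eq:toda} on $S$. The corresponding developing map is
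\begin{equation}\label{eq:modeldev}
if\times\bar f=2\left(-e^{-qs}\sin qt,\ e^{(p-q)s}\sin(p+q)t,\ -e^{ps}\sin pt\right).
\end{equation}

\begin{Lemma}\label{lem:model}
The function $\kappa_{p,q}$ extends to a smooth, nowhere vanishing, $\pi$-periodic function with $\kappa_{p,q}=1+O(\sin^2t)$. Moreover, $\Re\kappa_{p,q}>0$ for $|t|\leqslant\pi/(p+q)$.
\end{Lemma}

\begin{proof}
The first claim follows from the periodicity of $G$ and the expansion
\[
G=2pq(p+q)t^2\left(1+\tfrac23i(q-p)t+O(t^2)\right).
\]
For the second claim, $\kappa_{p,q}(-t)=\overline{\kappa_{p,q}(t)}$, so it is enough to consider $[0,t_1]$ with $t_1=\pi/(p+q)$. We keep $p+q$ fixed and temporarily let $p,q>0$ be real. On $(0,t_1]$ we still have $\Re G>0$. The function $v=\Im w=2(p-q)t+3\arg G$ is continuous in $(p,t)$ up to $t=0$, where it vanishes. At $t_1$ we have $G=(p+q)(1-e^{2iqt_1})$, which gives $v(t_1)=pt_1-\pi/2$. Thus $|v(t_1)|<\pi/2$.

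By~\eqref{eq:todalocal} we have $v''=6|e^w|\sin v$. If $\max|v|\leqslant\pi/2$, the maximum principle therefore gives $\max|v|=|v(t_1)|<\pi/2$. So the set of $p$ with $\max|v|<\pi/2$ is open and closed in $(0,p+q)$. It contains the value $p=q$, for which $v\equiv0$, and hence it is the whole interval.
\end{proof}

\section{The obstruction}

The argument in this section takes place on a single annulus and does not need $M$ to be closed.

\begin{Theorem}\label{thm:obstruction}
Let $N$ be an annulus of type $\ww$ with holonomy $\diag(\lambda_1,\lambda_2,\lambda_3)$ in a flat projective surface $(M,\p)$. If $\p$ contains a Weyl connection, then $\ww$ is the cutting word of a segment of slope
\[
\frac{\log(\lambda_2/\lambda_3)}{\log(\lambda_1/\lambda_2)}.
\]
In particular, $\ww$ is balanced.
\end{Theorem}

\begin{proof}
Let $[f_1:f_2:f_3]$ be the holomorphic curve on $\tilde N$ given by Lemma~\ref{lem:curve}. At a zero of $f_j$, two components of $if\times\bar f$ would vanish. So the $f_j$ have no zeros, and we may define harmonic functions on $\tilde N$ by
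\[
\pi\alpha_1=\arg(f_1/f_2),\qquad\pi\alpha_2=\arg(f_2/f_3).
\]
Up to non-vanishing factors, the functions $x_1,x_2,x_3$ are $\sin\pi\alpha_2$, $\sin\pi(\alpha_1+\alpha_2)$ and $\sin\pi\alpha_1$.

The generator of $\pi_1(N)$ multiplies $f_j/f_l$ by $\lambda_l/\lambda_j>0$, so it changes $\alpha_1$ and $\alpha_2$ by even integers. Neither function takes an integer value on the lift of $C_0$. Hence both descend to $N$. The Cauchy--Riemann equations give their fluxes through any loop representing the generator:
\[
\ell_1:=\oint\star d\alpha_1=\frac1\pi\log\frac{\lambda_1}{\lambda_2}>0,\qquad\ell_2:=\oint\star d\alpha_2=\frac1\pi\log\frac{\lambda_2}{\lambda_3}>0.
\]

The lines on which $\alpha_1$, $\alpha_2$ or $\alpha_1+\alpha_2$ is an integer cut the $(\alpha_1,\alpha_2)$-plane into triangles with vertices in $\Z^2$. The map $\alpha=(\alpha_1,\alpha_2)$ sends $C_i$ into an open edge $E_i$. It sends the region between $C_{i-1}$ and $C_i$ into an open triangle $T_i$, of which $E_{i-1}$ and $E_i$ are distinct edges. Let $\sigma$ be the one of $\alpha_1,\alpha_2,\alpha_1+\alpha_2$ that is an integer on $C_i$. The developing map is an immersion, so $d\sigma\neq0$ along $C_i$. It follows that $T_i$ and $T_{i+1}$ lie on opposite sides of $E_i$. It also follows that the restriction of $\star d\sigma$ to $C_i$ has no zeros, and so normalises to a probability measure. Let $P_i=(P_i^1,P_i^2)$ be the mean of $\alpha$ with respect to this measure. Since $E_i$ is convex, $P_i\in E_i$.

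Now consider the closed $1$-form
\[
\Omega=\alpha_2\star d\alpha_1-\alpha_1\star d\alpha_2=\alpha_2\star d(\alpha_1+\alpha_2)-(\alpha_1+\alpha_2)\star d\alpha_2.
\]
Using that $\sigma$ is constant on $C_i$, we find in each of the three cases that
\[
\oint_{C_i}\Omega=\ell_1P_i^2-\ell_2P_i^1.
\]
The left-hand side is independent of $i$. Hence all the $P_i$ lie on one line of slope $\ell_2/\ell_1$. The open segment from $P_{i-1}$ to $P_i$ lies in $T_i$, and $P_i$ lies between $P_{i-1}$ and $P_{i+1}$. The segment from $P_0$ to $P_{2k}$ therefore avoids $\Z^2$ and meets precisely the edges $E_0,\dots,E_{2k}$, in this order. Its cutting word is $\ww$.
\end{proof}

\begin{Remark}
Any word in which both letters occur an even number of times can be grafted into a closed convex surface along any simple closed geodesic~\cite{G87}. If the word contains both $\wa\wa$ and $\wb\wb$, then no structure in the resulting component of the deformation space contains a Weyl connection.
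\end{Remark}

\section{The linearised equation}

Replacing $\kappa$ by $\kappa e^\phi$ in~\eqref{eq:toda} and linearising gives the real-linear operator
\[
\Lin_\kappa\phi=\Delta\phi-4\kappa\phi+2\bar\kappa\bar\phi.
\]
It satisfies
\begin{equation}\label{eq:pointwise}
\Re(\bar\phi\,\Delta\phi)\geqslant\Re(\bar\phi\,\Lin_\kappa\phi)+(4\Re\kappa-2|\kappa|)\,|\phi|^2.
\end{equation}
This yields a maximum principle where $\kappa$ is close to $1$, but not where $\kappa$ winds around the origin. There we use a positive operator of order six instead.

\subsection{A factorisation}

For a local solution $w$ of~\eqref{eq:todalocal} put
\[
b=e^{-(w+2\bar w)/3},\qquad c_1=\partial\log b,\qquad c_3=-\partial\log\bar b,\qquad c_2=-c_1-c_3,
\]
and let $P=(\partial-c_3)(\partial-c_2)(\partial-c_1)$. Its formal adjoint for Lebesgue measure in the coordinate $z$ is $P^*=-(\bar\partial+\bar c_1)(\bar\partial+\bar c_2)(\bar\partial+\bar c_3)$. By construction, $Pb=P^*b=0$. The lemma below exploits the fact that holomorphic and antiholomorphic differential operators commute, an idea familiar from the analytic Langlands correspondence~\cite{EFK}.

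\begin{Lemma}\label{lem:factor}
The coefficients of $P$ are holomorphic. If $\Lin_\kappa\phi=0$ and $\eta=-(\phi+2\bar\phi)/3$, then $P^*P(b\eta)=0$.
\end{Lemma}

\begin{proof}
Since $w_z=c_3-c_2$ and $\bar w_z=c_2-c_1$, we have the operator identities
\[
(\partial-c_3)\,e^w=e^w(\partial-c_2),\qquad(\partial-c_2)\,e^{\bar w}=e^{\bar w}(\partial-c_1).
\]
Equation~\eqref{eq:todalocal} gives $\bar\partial c_1=-\frac12e^{\bar w}$ and $\bar\partial c_3=\frac12e^w$. Therefore
\[
2[\bar\partial,P]=-e^w(\partial-c_2)(\partial-c_1)+(\partial-c_3)(e^w-e^{\bar w})(\partial-c_1)+(\partial-c_3)(\partial-c_2)\,e^{\bar w}=0.
\]
Now form $b_\e$ and $P_\e$ from $w+\e\phi$, with $\e$ real. This function solves~\eqref{eq:todalocal} up to $O(\e^2)$, so the same computation gives $[\bar\partial,P_\e]=O(\e^2)$. Hence the derivative $\dot P$ of $P_\e$ at $\e=0$ has holomorphic coefficients. It commutes with $P^*$, which is a polynomial in $\bar\partial$ with antiholomorphic coefficients. Differentiating $P_\e b_\e=0$ gives $P(b\eta)=-\dot Pb$, and so $P^*P(b\eta)=-\dot PP^*b=0$.
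\end{proof}

\subsection{A Liouville theorem}

The following is the main analytic input for the gluing.

\begin{Proposition}\label{ppn:liouville}
For $\kappa=\kappa_{p,q}$, every bounded solution of $\Lin_\kappa\phi=0$ on $S$ vanishes.
\end{Proposition}

\begin{proof}
We first show that $\phi$ decays at the boundary. Choose $t_0\leqslant1/2$ so that $4\Re\kappa-2|\kappa|\geqslant1$ for $t\leqslant t_0$. On this region~\eqref{eq:pointwise} gives $\Delta|\phi|\geqslant|\phi|$ wherever $\phi\neq0$. For $\e>0$ and $C=\sup|\phi|/t_0$, the function $B=Ct+\e t^{-1/2}\cosh s$ satisfies
\[
\Delta B=\sin^2t\,(B_{ss}+B_{tt})\leqslant\left(\tfrac34+t^2\right)B\leqslant B.
\]
The difference $|\phi|-B$ is negative on $t=t_0$, and tends to $-\infty$ as $t\to0$ or $|s|\to\infty$. It cannot have a positive interior maximum. Letting $\e\to0$ gives $|\phi|\leqslant Ct$. The same argument applies near $t=\pi$. Interior estimates on Euclidean discs of radius $\frac12\sin t$ now give $|\nabla^j\phi|\leqslant C_j(\sin t)^{1-j}$ for the Euclidean derivatives.

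In the present case $b$ is a constant multiple of $e^{2i(p-q)t/3}G(t)$. It vanishes to second order at $t=0$ and $t=\pi$. Hence
\begin{equation}\label{eq:decay}
|\nabla^j(b\eta)|\leqslant C(\sin t)^{3-j},\qquad0\leqslant j\leqslant3.
\end{equation}
Moreover, $b$ is a linear combination, with non-zero coefficients, of three exponentials $e^{\mu_j(z-\bar z)}$ with distinct real $\mu_j$. The coefficients of $P$ are holomorphic and depend only on $t$, so they are constant. From $Pb=0$ we conclude that $P=\prod_j(\partial-\mu_j)$.

All norms in the rest of the proof are Euclidean. For real $\mu$ and $\psi\in C_c^\infty(S)$, the Poincar\'e inequality on the strip gives
\[
\|(\partial-\mu)\psi\|_{L^2}=\|\partial(e^{-2i\mu t}\psi)\|_{L^2}=\tfrac12\|\nabla(e^{-2i\mu t}\psi)\|_{L^2}\geqslant c\|\psi\|_{H^1}.
\]
Applying this to the three factors of $P$ and to derivatives of $\psi$, we obtain $\|P\psi\|_{L^2}\geqslant c\|\psi\|_{H^3}$ for all $\psi\in H^3_0(S)$.

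Let $\vartheta=1/\cosh(\e s)$ and $\psi=\vartheta b\eta$. Then $\psi\in H_0^3(S)$ by~\eqref{eq:decay}. The operators $P_\pm=\vartheta^{\pm1}P\vartheta^{\mp1}$ differ from $P$ by operators of norm $O(\e)$ from $H^3$ to $L^2$. For $\varphi\in C_c^\infty(S)$, Lemma~\ref{lem:factor} gives
\[
\langle P_+\psi,P_-\varphi\rangle=\langle P(b\eta),P(\vartheta\varphi)\rangle=0.
\]
By density we may take $\varphi=\psi$. This yields $0\geqslant(c^2-O(\e))\|\psi\|_{H^3}^2$, so $\psi=0$ for small $\e$. Hence $\eta=0$ and $\phi=\eta-2\bar\eta=0$.
\end{proof}

\subsection{Closed surfaces}

The next proposition is essentially a special case of the transversality theorem for real opers in~\cite{DW}. We include the short proof that Lemma~\ref{lem:factor} provides.

\begin{Proposition}\label{ppn:closed}
If $\kappa$ solves~\eqref{eq:toda} on a closed hyperbolic surface, then $\Lin_\kappa$ has trivial kernel.
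\end{Proposition}

\begin{proof}
Let $\Lin_\kappa\phi=0$. We have $P(b\eta)=\bar b^{-1}Q\eta$, where $Q=\partial\,e^{-w}\partial\,e^{-\bar w}\partial$. Since $e^w$ is a nowhere vanishing section of $K\otimes\bar K$, the operator $Q$ is globally defined and maps functions to sections of $K\otimes\bar K^{-2}$. Lemma~\ref{lem:factor} becomes $Q^*(e^{w+\bar w}Q\eta)=0$. Multiplying by $\bar\eta$ and integrating by parts over $M$ gives $Q\eta=0$.

The bundles $\bar K^{-2}$ and $\bar K^{-1}$ have no non-zero antiholomorphic sections. So $e^{-w}\partial(e^{-\bar w}\partial\eta)=0$, and then $\partial\eta=0$. Thus $\eta$ and $\phi$ are constant, and $4\kappa\phi=2\bar\kappa\bar\phi$ forces $\phi=0$.
\end{proof}

\begin{Corollary}\label{cor:moduli}
Let $M$ be closed with $\chi(M)<0$. The isotopy classes of projectively flat Weyl connections on $M$ form a manifold of dimension $-3\chi(M)$, and the conformal structure defines a local diffeomorphism from this manifold to Teichm\"uller space. The flat structures containing a Weyl connection have measure zero in the deformation space.
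\end{Corollary}

\begin{proof}
Choose a smooth family of hyperbolic metrics $g_\tau$ representing Teichm\"uller space. By Proposition~\ref{ppn:toda}, the set in question consists of the pairs $(\tau,\kappa)$ solving~\eqref{eq:toda}. The operator $\Lin_\kappa$ is Fredholm of index zero between H\"older spaces, so it is invertible by Proposition~\ref{ppn:closed}. The first claim now follows from the implicit function theorem. The resulting manifold is second countable, and the holonomy of~\eqref{eq:system} depends smoothly on $(\tau,\kappa)$. The deformation space is a manifold of dimension $-8\chi(M)$ with charts given by the holonomy~\cite{G90}. This proves the second claim.
\end{proof}

\section{The existence result}

We now insert the solutions $\kappa_{p,q}$ into closed hyperbolic surfaces. An oriented closed geodesic $\gamma$ of length $L$ determines a covering $S/L\Z\to M$ in which $\gamma$ corresponds to $z\mapsto z-L$. We say that $\gamma$ has a \emph{collar of width $R$} if this covering is injective on $\{|r|<R\}$.

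\begin{Theorem}\label{thm:glue}
For every $n$ there exists $R>0$ with the following property. Let $(M,g)$ be a closed oriented hyperbolic surface, and let $\gamma_1,\dots,\gamma_k$, $k\geqslant1$, be oriented closed geodesics with disjoint collars of width $R$. For each $i$, let $p_i,q_i\leqslant n$ be distinct coprime positive integers. Then there is a Weyl connection preserving $[g]$ whose projective structure $\p$ is flat and satisfies:
\begin{itemize}
\item[(i)] the collar of $\gamma_i$ contains an annulus $N_i$ of type $\wc(p_i,q_i)$ which is homotopic to $\gamma_i$;
\item[(ii)] the closure of each component of $M\setminus\bigcup_iN_i$ is convex.
\end{itemize}
In particular, $\p$ is not hyperbolic.
\end{Theorem}

The constant $R$ depends neither on the genus nor on the lengths of the $\gamma_i$. Before giving the proof, we deduce the statement announced in the introduction.

\begin{Corollary}\label{cor:main}
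Let $M$ be a closed oriented surface with $\chi(M)<0$.
\begin{itemize}
\item[(i)] Every multicurve on $M$ labelled by non-empty central words is the grafting data of a flat projective structure containing a Weyl connection. In particular, there are such structures which are not hyperbolic.
\item[(ii)] A non-empty word is the type of an annulus in some flat projective structure on $M$ containing a Weyl connection if and only if it is balanced.
\item[(iii)] For every conformal structure on $M$, some finite cover carries a Weyl connection for the lifted conformal structure whose projective structure is flat and not hyperbolic.
\end{itemize}
\end{Corollary}

\begin{proof}
For (i), choose a hyperbolic metric in which all components of the multicurve are short. By the collar lemma~\cite[Theorem 4.1.1]{B} their geodesic representatives have disjoint collars of width $R$, and Theorem~\ref{thm:glue} applies.

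In (ii), necessity is Theorem~\ref{thm:obstruction}. Conversely, a balanced word is a factor of a central word by \S\ref{sec:words}. An annulus of type $\ww$ contains an annulus of type $\ww'$ for every non-empty factor $\ww'$ of $\ww$. So sufficiency follows from (i).

For (iii), take the hyperbolic metric in the conformal class and a closed geodesic of length $L$. By Scott's theorem~\cite{S}, a compact subset of the cover associated to a finitely generated subgroup of $\pi_1(M)$ embeds in some finite intermediate cover. We apply this to $\{|r|\leqslant R\}\subset S/L\Z$, and then use Theorem~\ref{thm:glue} with $(p,q)=(2,1)$.
\end{proof}

The proof of the theorem follows the usual pattern of a gluing construction. Throughout, constants depend only on $n$, and $\|\cdot\|_\infty$ is the supremum norm.

By Lemma~\ref{lem:model}, the principal logarithm of $\kappa_{p,q}$ and its $r$-derivatives are $O(e^{-2|r|})$ as $|r|\to\infty$. Fix a smooth function $\tau:\R\to[0,1]$ which equals $1$ near $(-\infty,-1]$ and $0$ near $[0,\infty)$. For large $R$, define $\kappa_R=1$ outside the collars. On the collar of $\gamma_i$, set
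\[
\kappa_R=\begin{cases}\kappa_{p_i,q_i},&|r|\leqslant R-1,\\ \exp\left(\tau(|r|-R)\log\kappa_{p_i,q_i}\right),&R-1\leqslant|r|<R.\end{cases}
\]
The functions $\kappa_R$ are uniformly bounded. Since $\Delta=\partial_r^2+\tanh r\,\partial_r$ on functions of $r$, the error $E=\Delta\log\kappa_R-4\kappa_R+2\bar\kappa_R+2$ satisfies $\|E\|_\infty\leqslant Ce^{-2R}$.

\begin{Lemma}\label{lem:uniform}
For all large $R$ and all $\phi\in C^2(M,\C)$ we have $\|\phi\|_\infty\leqslant C\|\Lin_{\kappa_R}\phi\|_\infty$.
\end{Lemma}

\begin{proof}
Otherwise there are surfaces $M_j$ with collars of width $R_j\to\infty$ and functions $\phi_j$ such that $\|\phi_j\|_\infty=1$ and $\|\Lin_{\kappa_{R_j}}\phi_j\|_\infty\to0$. Choose $r_0$ so that $4\Re\kappa_R-2|\kappa_R|\geqslant1$ at distance at least $r_0$ from the geodesics, for all large $R$. At a point where $|\phi_j|=1$ we have $\Re(\bar\phi_j\Delta\phi_j)\leqslant0$. By~\eqref{eq:pointwise}, for large $j$ such a point lies within distance $r_0$ of one of the geodesics. After passing to a subsequence, the label $(p,q)$ of this geodesic is independent of $j$.

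Lift $\phi_j$ to $S$ using this geodesic, and translate so that the maximum point has $s=0$. On $\{|r|<R_j-1\}$ the lift of $\kappa_{R_j}$ is $\kappa_{p,q}$. As $\phi_j$ and $\Delta\phi_j$ are uniformly bounded, a subsequence converges in $C^1_{\mathrm{loc}}(S)$. The limit is a bounded, non-zero solution of $\Lin_{\kappa_{p,q}}\phi=0$. This contradicts Proposition~\ref{ppn:liouville}.
\end{proof}

To locate the annuli we need a standard perturbation result for periodic linear equations, with constants that do not depend on the period.

\begin{Lemma}\label{lem:floquet}
Let $\nu_1<\nu_2<\nu_3$, and let $U(s)$ be a continuous, $L$-periodic, real $3\times3$ matrix with $\|U\|_\infty\leqslant\delta$. If $\delta$ is small, then $\xi'=(\diag(\nu_1,\nu_2,\nu_3)+U)\xi$ has solutions
\[
\xi_j(s)=\exp\left(\int_0^sd_j\right)\hat\xi_j(s),\qquad j=1,2,3,
\]
where $d_j$ and $\hat\xi_j$ are $L$-periodic and uniformly within $O(\delta)$ of $\nu_j$ and of the $j$-th basis vector $e_j$. The constants depend only on the $\nu_j$.
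\end{Lemma}

\begin{proof}
Write $\hat\xi_j=e_j+\zeta$ with $\zeta_j=0$, and put $d_j=\nu_j+(U\hat\xi_j)_j$. The equation becomes
\[
\zeta_l'-(\nu_l-\nu_j)\zeta_l=(U\hat\xi_j)_l-(U\hat\xi_j)_j\,\zeta_l,\qquad l\neq j.
\]
On continuous $L$-periodic functions, the operator on the left has an inverse of norm at most $|\nu_l-\nu_j|^{-1}$. The contraction principle gives a solution $\zeta=O(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
We begin by solving~\eqref{eq:toda}. The operator $\Lin_{\kappa_R}$ is Fredholm of index zero between H\"older spaces. By Lemma~\ref{lem:uniform} it is invertible, and its inverse extends to an operator of norm at most $C$ on $C^0(M,\C)$. The function $\kappa=\kappa_Re^\phi$ solves~\eqref{eq:toda} if and only if
\[
\phi=\Lin_{\kappa_R}^{-1}\left(-E+4\kappa_R(e^\phi-1-\phi)-2\bar\kappa_R(e^{\bar\phi}-1-\bar\phi)\right).
\]
For large $R$, the right-hand side is a contraction of a ball of radius $O(e^{-2R})$ in $C^0(M,\C)$. The fixed point $\phi$ is smooth by elliptic regularity. Both $\phi$ and $\Delta\phi$ are $O(e^{-2R})$, so interior estimates on the universal cover give $\|\phi\|_{C^1}=O(e^{-2R})$. Let $\p$ be the flat structure associated to $\kappa$ by Proposition~\ref{ppn:toda}.

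Next we prove (i). Fix one geodesic, with length $L$ and label $(p,q)$. Put $t_0=\pi/(2p+2q)$ and $S_0=\{t_0\leqslant t\leqslant\pi-t_0\}$. For large $R$ the annulus $S_0/L\Z$ lies in the collar, and $\kappa_R=\kappa_{p,q}$ on it. For $\xi=(x,\Re y,\Im y)\in\R^3$, the system~\eqref{eq:system} takes the form
\[
\partial_s\xi=U_1\xi,\qquad\partial_t\xi=U_2\xi.
\]
On $S_0$, the matrices $U_1,U_2$ are $L$-periodic in $s$. They are uniformly within $O(e^{-2R})$ of the matrices $U_1^0(t),U_2^0(t)$ belonging to $\kappa_{p,q}$.

Consider the model system first. A suitable basis of its solutions gives a non-vanishing multiple of the developing map~\eqref{eq:modeldev}. The translations in $s$ act linearly on the solutions, and~\eqref{eq:modeldev} determines this action up to a scalar. Hence the basis has the form $e^{\nu_js}\xi_j^0(t)$, where $(\nu_1,\nu_2,\nu_3)$ differs from $(-q,p-q,p)$ by a common constant. The first components of $\xi_1^0,\xi_2^0,\xi_3^0$ are non-vanishing multiples of
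\begin{equation}\label{eq:sines}
\sin qt,\qquad\sin(p+q)t,\qquad\sin pt.
\end{equation}
The vectors $\xi_j^0(\pi/2)$ form an eigenbasis of $U_1^0(\pi/2)$ with eigenvalues $\nu_1<\nu_2<\nu_3$.

We apply Lemma~\ref{lem:floquet} in this basis along $t=\pi/2$, and extend the solutions to $S_0$ using $\partial_t\xi=U_2\xi$. This gives a developing map of $\p$ with components
\[
x_j=\exp\left(\int_0^sd_j\right)\hat x_j(s,t).
\]
Here $\hat x_j$ is $L$-periodic in $s$, and $\hat x_j$ and $\partial_t\hat x_j$ are uniformly within $O(e^{-2R})$ of the first component of $\xi_j^0$ and of its derivative. For large $R$ we have $d_1<d_2<d_3$. So $z\mapsto z-L$ has holonomy $\diag(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_1>\lambda_2>\lambda_3>0$.

The zeros of the functions~\eqref{eq:sines} in $(0,\pi)$ are simple and lie in $(t_0,\pi-t_0)$. They are distinct because $p$ and $q$ are coprime. For large $R$, the zero set of $x_1x_2x_3$ in $S_0/L\Z$ therefore consists of disjoint graphs over the $s$-circle, one close to each of these zeros. As $t$ runs through $(0,\pi)$, the point $(pt,qt)/\pi$ traverses the segment from $(0,0)$ to $(p,q)$. This segment crosses the antidiagonal of each unit square that it visits exactly once. So the zeros of $\sin(p+q)t$ alternate with those of $\sin pt\sin qt$, and come first and last. The region between the first and the last graph is thus an annulus of type $\wc(p,q)$.

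Finally we prove (ii). The boundary of $N_i$ is uniformly close to $t=\pi/(p_i+q_i)$ and $t=\pi-\pi/(p_i+q_i)$. By Lemma~\ref{lem:model} and the bound on $\phi$, for large $R$ we have $\Re\kappa>0$ on the closure of $M\setminus\bigcup_iN_i$. Each component of this closure has geodesic boundary. It has negative Euler characteristic, because the $\gamma_i$ are essential and pairwise non-isotopic. It is therefore convex, by Corollary~\ref{cor:noannulus} and Theorem~\ref{thm:choi}. A hyperbolic surface contains no annulus with geodesic boundary, so $\p$ is not hyperbolic.
\end{proof}

\section{The vanishing theorem}

This section is independent of the previous ones and uses the notation of~\cite[\S6]{MP}. Let $(M,g)$ be a closed oriented surface with Gauss curvature $K_g$. Let $X,H,V$ be the geodesic, horizontal and vertical vector fields on the unit tangent bundle $SM$. They preserve the Liouville measure, which we use for all inner products. A $1$-form is regarded as a function on $SM$. Given a $1$-form $\theta$ and a section $A$ of $K^m$ with $m\geqslant3$, put
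\[
a(v)=\Im A(v,\dots,v),\qquad F=X+(a-V\theta)V,\qquad\mathbb K=K_g-\delta_g\theta+(1-m)|A|_g^2.
\]

\begin{Theorem}\label{thm:vanishing}
Suppose that $\bar\partial A=\frac{m-1}2(\theta-i\star_g\theta)\otimes A$ and $\mathbb K\leqslant0$. If $Fu=Va+\beta$ for a function $u\in C^\infty(SM,\R)$ and a $1$-form $\beta$, then $A=0$ and $\beta$ is exact.
\end{Theorem}

In~\cite[Theorem 6.1]{MP} this is proved under the assumption $\mathbb K+|A|_g^2\leqslant0$. We follow that proof, but complete the square differently.

\begin{proof}
Let $c=\theta+Va/m$ and $H_c=H+cV$. We use two facts from~\cite[\S6]{MP}, neither of which needs a curvature assumption. The equation for $A$ is equivalent to
\[
mHa=XVa-(m-1)(\theta Va-maV\theta).
\]
Given this, the Pestov identity of Jane and Paternain~\cite{JP} takes the form
\begin{equation}\label{eq:pestov}
2\langle H_cu,VFu\rangle=\|Fu\|^2+\|H_cu\|^2-\langle\mathbb K,(Vu)^2\rangle.
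\end{equation}
Integrating by parts and using the first fact gives
\[
\langle H_cu,a\rangle=\tfrac1m\langle Xu,Va\rangle+\tfrac{m-1}m\langle u,\theta Va-maV\theta\rangle+\langle Vu,ca\rangle.
\]
Substitute $Xu=Va+\beta-(a-V\theta)Vu$. The terms containing $Vu$ add up to $\langle Vu,\theta a+\frac1m(V\theta)(Va)\rangle$. This cancels the middle term, since $VVa=-m^2a$ and $VV\theta=-\theta$. As $\langle\beta,Va\rangle=0$, we are left with $\langle H_cu,a\rangle=m\|a\|^2$.

We also have $VFu=-m^2a+V\beta$ and $\|Fu\|^2=m^2\|a\|^2+\|V\beta\|^2$. Inserting all this into~\eqref{eq:pestov} yields
\[
0=(2m^3+m^2)\|a\|^2+\|H_cu-V\beta\|^2-\langle\mathbb K,(Vu)^2\rangle.
\]
Each of the three terms is non-negative, so $A=0$. The hypothesis of~\cite[Theorem 6.1]{MP} now holds, and that theorem shows that $\beta$ is exact.
\end{proof}

The minimal Lagrangian connections of~\cite{M19} that are considered in~\cite{MP} arise from triples $(g,A,\theta)$ with $m=3$ and
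\[
K_g-\delta_g\theta=-1+2|A|_g^2,\qquad\bar\partial A=(\theta-i\star_g\theta)\otimes A,\qquad d\theta=0.
\]
For all of them $\mathbb K=-1$. We can therefore drop the assumption $|A|_g^2\leqslant1$ from~\cite[Corollary 6.4]{MP}.

\begin{Corollary}
If such a connection $\nabla$ on a closed oriented surface with $\chi(M)<0$ is projectively equivalent to a Weyl connection $\D$, then $A=0$ and $\nabla=\D$.
\end{Corollary}

\begin{proof}
By~\cite[Corollary 5.6]{MP}, the equation $Fu=Va+\beta$ has a solution for some $1$-form $\beta$. Theorem~\ref{thm:vanishing} gives $A=0$. Then $\nabla$ is itself a Weyl connection, and $\nabla=\D$ by~\cite{M15}.
\end{proof}

\end{document}
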